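\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fT}{\mathfrak T}
\newcommand{\sv}{\mathsf v}
\newcommand{\sm}{\mathsf m}
\newcommand{\sG}{\mathscr G}
\newcommand{\sR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\diam}{diam}

\title{Laws of the iterated logarithm for the four-dimensional\\ uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
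\maketitle

\begin{abstract}
We determine the almost sure volume growth of the uniform spanning tree of $\Z^4$. If $m(n)\asymp n^2(\log n)^{-1/3}$ is the mean volume of the intrinsic $n$-ball, then the upper and lower envelopes of the volume are exactly $(4/\pi^2)m(n)\log\log n$ and $m(n)/\log\log n$. We also obtain sharp moderate deviations for the volume, and show that the quenched $n$-step return probability of the random walk on the tree has upper envelope of order $n^{-2/3}(\log n)^{1/9}(\log\log n)^{1/3}$.
\end{abstract}

\section{Introduction}

The long-time behaviour of a random walk on a random fractal is governed by the volume and resistance of balls. One may ask how large the ball of a given radius $n$ is with high probability. One may also fix a sample of the fractal and ask how large and how small its balls become as $n$ runs through all scales. The two answers usually differ by powers of $\log\log n$. Fluctuations of this kind have been found for critical branching processes conditioned to survive \cite{BK}, for the continuum random tree \cite{Cr}, and for the uniform spanning tree (UST) in two \cite{BCK} and three \cite{SW} dimensions.

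At the upper critical dimension the second question has a difficulty of its own. It is decided by events of probability about $1/\log n$, and this is also the probability with which the usual mean-field approximations fail: an $n$-step walk in $\Z^4$ makes a macroscopic loop with probability of that order. In this paper we show that mean-field behaviour nevertheless persists far enough into the tails to determine the almost sure volume growth of the four-dimensional UST, constants included.

\subsection{The uniform spanning tree}

Let $\fT$ be the UST of $\Z^4$, that is, the weak limit of uniform spanning trees of large boxes. It is almost surely connected and one-ended \cite{Pem,BLPS}. The unique infinite simple path from a vertex is called its \textbf{future}, and we call the future $\eta$ of the origin the \textbf{spine}. We write $\fB(x,n)$ for the intrinsic ball of radius $n$ around $x$, and set
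\[
\fB(n)=\fB(0,n),\qquad m(n)=\E|\fB(n)|,\qquad \Lambda(r)=\{x\in\Z^4:\|x\|_\infty\le r\}.
\]

Building on work of Lawler \cite{La91,La95} and of Hutchcroft and Sousi \cite{HS}, Halberstam and Hutchcroft \cite[Theorem 1.1]{HH} proved that $|\fB(n)|$ has order $n^2(\log n)^{-1/3+o(1)}$, in probability and in mean, and that $\fB(n)\subseteq\Lambda(n^{1/2}(\log n)^{1/6+o(1)})$ with high probability. Liu \cite{Liu}, using \cite{LSW,Mar}, recently proved Gromov-weak convergence of the rescaled tree to the spatial Brownian Kesten tree. In particular, \cite{Liu} identifies the limiting law of the volume and shows that
\begin{equation}\label{eq:Liu}
m(n)\sim\frac{\pi^2}{24\alpha_*^2}\,\frac{n^2}{(\log n)^{1/3}},
\end{equation}
where $\alpha_*t(\log t)^{-1/3}$ is the asymptotic length of the loop-erasure of a $t$-step walk. These results concern typical behaviour at one scale, and convergence of the higher moments is left open in \cite[Remark 1.3(d)]{Liu}. For $d\ge5$, tail bounds for the volume were proved in \cite{BJ,Hut}.

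\subsection{Asymptotic notation}

The symbols $\preceq,\succeq,\asymp$ denote comparisons up to positive constants, $C$ and $c$ are constants that may change from line to line, and $a=b\pm e$ means $|a-b|\le e$. We always take $n$ large, round radii and times to integers, and put
\[
L=\log n,\qquad\lambda=L^{1/10000}.
\]
A quantity is \textbf{negligible} if it is $O(e^{-c\lambda})$. It remains so when multiplied by $\exp(O(\lambda^{3/4}))$, and in particular by any power of $L$. An event holds \textbf{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\subsection{Statement of results}

\begin{theorem}[Volume growth]\label{thm:LIL}
We have $m(n)\asymp n^2(\log n)^{-1/3}$ and, almost surely,
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\frac{|\fB(n)|}{m(n)\log\log n}=\frac4{\pi^2}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{|\fB(n)|\log\log n}{m(n)}=1.
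\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:ext}
0<\limsup_{n\to\infty}\frac{\max_{x\in\fB(n)}\|x\|_\infty}{n^{1/2}(\log n)^{1/6}(\log\log n)^{1/2}}<\infty.
\end{equation}
\end{theorem}

If $m(n)$ is replaced by $n^2(\log n)^{-1/3}$, then by \eqref{eq:Liu} the constants in \eqref{eq:LIL} become $1/(6\alpha_*^2)$ and $\pi^2/(24\alpha_*^2)$. Our proofs do not use the results of \cite{Liu}.

The theorem rests on a quantitative comparison of $W_n=|\fB(n)|/m(n)$ with its limit $W$, whose law is given by $\E e^{-\theta W}=\cosh^{-2}\sqrt\theta$. This is the normalized volume of a ball in Aldous's self-similar continuum random tree \cite{Al}.

\begin{theorem}[Moments and tails]\label{thm:tails}
There exists $c>0$ such that the following hold.
\begin{enumerate}
\item Uniformly over integers $1\le j\le(\log n)^c$ and reals $0\le\theta\le(\log n)^c$,
\[
\frac{\E W_n^j}{\E W^j}=1\pm O((\log n)^{-c})\qquad\text{and}\qquad\frac{\E e^{-\theta W_n}}{\E e^{-\theta W}}=1\pm O((\log n)^{-c}).
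\]
\item If $x\to\infty$ with $x\le(\log n)^c$, then
\[
\log\P(W_n\ge x)\sim-\pi^2x/4\qquad\text{and}\qquad\log\P(W_n\le1/x)\sim-x.
\]
\item For every $\theta<\pi^2/4$ we have $\sup_n\E e^{\theta W_n}<\infty$.
\end{enumerate}
\end{theorem}

By item 3, the upper tail bound holds with the optimal rate for all $x$. We now turn to the random walk on $\fT$. Let $p^\fT_n$ be its transition kernel, and let $\sR(n)$ be the effective resistance in $\fT$ between $0$ and the vertices at distance $n$.

\begin{theorem}[Random walk asymptotics]\label{thm:walk}
Let $h(n)=n^{-2/3}(\log n)^{1/9}$. Then $\E p_{2n}^\fT(0,0)\asymp h(n)$. Almost surely,
\[
0<\limsup_{n\to\infty}\frac{p_{2n}^\fT(0,0)}{h(n)(\log\log n)^{1/3}}<\infty,
\]
and for all large $n$ we have $p_{2n}^\fT(0,0)\ge h(n)(\log\log n)^{-22}$ and $\sR(n)\succeq n(\log\log n)^{-2}$.
\end{theorem}

The corresponding estimates in \cite[Theorems 1.2 and 1.3]{HH} hold in probability, with errors $(\log n)^{o(1)}$.

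\begin{remark}
We do not determine the value of the limit superior in \eqref{eq:ext} or in Theorem~\ref{thm:walk}, nor the lower envelope of the return probability. The exponent $22$ is not meant to be sharp.
\end{remark}

\noindent\textbf{About the proof.} As in \cite{HH,Liu}, we count vertices by adding branches with Wilson's algorithm and reversing the walks that generate them. There are two new steps. First, we show that a macroscopic loop changes the length of a loop-erased path but not its capacity per unit length, which is concentrated w.o.p. This uses Lawler's cut-time decomposition \cite{La91}; the role of capacity as a branching rate goes back to \cite{PR,Sch}. Second, since moments are too crude for the lower tail, we derive a differential equation for the Laplace transform. To close it, we show that wiring one more branch barely changes the Laplace transform in relative terms, even when the transform is very small. This argument is in the spirit of Janson's inequality \cite{Ja}, with a monotonicity property of cycle popping in place of positive association.

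\section{Intrinsic volume growth}

In this section we prove Theorems \ref{thm:LIL} and \ref{thm:tails}. We begin with the facts about random walk that we need.

\medskip\noindent\textbf{Loop-erased random walk.} Let $X$ be simple random walk on $\Z^4$, with law $\bP_x$ when started at $x$, and let $\tau_A$ and $\tau_A^+$ be the hitting time and the first positive hitting time of $A$. We write $|\gamma|$ for the number of edges of a path, and otherwise identify a path with its range when convenient. The \textbf{retained times} of $X[u,v]$ are $\ell_0=u$ and $\ell_{i+1}=1+\max\{t\le v:X_t=X_{\ell_i}\}$, for as long as these are at most $v$. The loop-erasure $\LE(X[u,v])$ is the path $(X_{\ell_i})$. Its portion between indices $i<j$ is
\begin{equation}\label{eq:sub}
\LE(X[\ell_i,\ell_j])=\LE(X[\ell_{i+1}-1,\ell_j]).
\end{equation}
It follows that $M[u,v]=\max_{u\le u'\le v'\le v}|\LE(X[u',v'])|$ satisfies $M[u,w]\le M[u,v]+M[v,w]$. We put $Y_t=\LE(X[0,t])$ for $t\le\infty$, so that $\eta$ has the law of $Y_\infty$.

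A time $t$ is a \textbf{cut time} if $X[0,t]\cap X(t,\infty)=\emptyset$. In that case $\LE(X[u,v])$ is the concatenation of $\LE(X[u,t])$ and $\LE(X[t,v])$ whenever $u\le t\le v$. Let $\cp(A)=\sum_{a\in A}\bP_a(\tau_A^+=\infty)$.

\begin{lemma}\label{lem:inputs}
For $t\ge3$ we have:
\begin{enumerate}
\item[(a)] if $3\le u\le t-t(\log t)^{-6}$, then $\bP([u,t]\text{ contains no cut time})\preceq\log\log t/\log t$;
\item[(b)] $\bE|Y_t|\asymp t(\log t)^{-1/3}$;
\item[(c)] $\bE\cp(Y_t)\asymp\bE\cp(X[0,t])\asymp t/\log t$.
\end{enumerate}
\end{lemma}

Part (a) is \cite[Lemma 7.7.4]{La91}. Part (b) is proved in \cite{La95} for the number of retained times of $X[0,\infty)$ in $[0,t]$, which by (a) differs from $|Y_t|$ by $O(t\log\log t/\log t)$ in mean. For (c), see \cite[Section 3]{HS} and \cite{ASS}. We also use the standard estimates
\begin{equation}\label{eq:hit}
\bP_x(X[t,\infty)\cap A\ne\emptyset)\preceq\frac{\cp(A)}t\le\frac{|A|}t\qquad\text{and}\qquad\bP(\diam X[0,t]>r\sqrt t)\preceq e^{-cr^2},
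\end{equation}
the first of which follows from the last-exit decomposition.

By \cite[Lemma 7.2.1]{La91}, there is a bijection on walks that preserves length and range and turns the forward loop-erasure into the backward one. Applying it to a walk with its last step removed gives, for $a\in A$ and any $F\ge0$ whose second argument is a set,
\begin{equation}\label{eq:rev}
\sum_{x\notin A}\bE_x\big[F(Y_{\tau_A}^\leftarrow,X[0,\tau_A],\tau_A);\,X_{\tau_A}=a\big]=\sum_{t\ge1}\bE_a\big[F(Y_t,X[0,t],t);\,\tau_A^+>t\big].
\end{equation}
Here $\gamma^\leftarrow$ is the reversal of $\gamma$. The next lemma is a standard device of Khas'minskii type, used for hitting probabilities in \cite[Section 2]{LSW}.

\begin{lemma}\label{lem:sub}
Let $H\ge0$ be a function of paths that is monotone under inclusion of subpaths, subadditive under concatenation, and at most $b$ on single edges. Let $t\le\infty$. If $\sup_x\bP_x(H(X[0,t])>b)\le1/2$, then $\sup_x\bP_x(H(X[0,t])>2kb)\le2^{-k}$ for every integer $k\ge1$.
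\end{lemma}

\begin{proof}
Cut the walk each time that $H$ of the current piece first exceeds $b$. Each piece has $H\le2b$. By the strong Markov property, $k$ pieces are completed by time $t$ with probability at most $2^{-k}$.
\end{proof}

\noindent\textbf{Wilson's algorithm.} Independently of $\eta$, give each vertex an i.i.d.\ stack of uniform neighbours. For $A\supseteq\eta$, let $\omega_x^A$ be the walk from $x$ that leaves each vertex on its $k$th visit by the $k$th entry of that vertex's stack, stopped on hitting $A$. By the cycle-popping theorem \cite{Wil,BLPS}, the paths $\LE(\omega_x^A)$ fit together into the forest produced by Wilson's algorithm rooted at $A$. Taking $A=\eta$ gives $\fT$. Conditionally on $\LE(\omega^A_x)=\gamma$, the rest of the forest has the law of the forest rooted at $A\cup\gamma$.

\subsection{Regular paths}

Fix $n$ and set
\[
J=\lceil\lambda^{40}\rceil,\qquad g=\lceil C_0nL^{1/3}J^{-3}\rceil,\qquad s=Jg,\qquad T=J^3g,\qquad\delta=\lambda^{-36}.
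\]
Let $\alpha=\bE|Y_s|/s\asymp L^{-1/3}$, and choose the constant $C_0$ so that $\alpha T\ge2n$. We measure sets, and the \textbf{interaction} between two sets, by
\[
\sv_u(A)=\sum_x\bP_x(\tau_A\le u)=\sum_{a\in A}\sum_{t=0}^u\bP_a(\tau_A^+>t),\qquad\chi_u(A,B)=\sum_x\bP_x(\tau_A\le u,\,\tau_B\le u).
\]
We omit the subscript when $u=T$. Both functions are monotone and subadditive in each set, and $\chi(A,B)=\sv(A)+\sv(B)-\sv(A\cup B)$ for finite sets. If $\mathscr E$ is an event depending only on the increments of $X$, translation invariance gives
\begin{equation}\label{eq:incr}
\sum_x\bP_x(\tau_A\le u,\,\mathscr E)\le|A|(u+1)\bP(\mathscr E).
\end{equation}
Since $\bP_a(t<\tau_A^+<\infty)\le\min\{1,C\cp(A)/(t+1)\}$, we have for $u\le T$ that
\begin{equation}\label{eq:cap}
0\le\sv_u(A)-(u+1)\cp(A)\preceq|A|\cp(A)\log\big(2+T/\cp(A)\big).
\end{equation}
By Lemma~\ref{lem:inputs}(c) and Jensen's inequality, $\bE\,\sv(X[0,t])\preceq Tt/L$ for $T/L\le t\le s$. This extends to $t\le T$ by subadditivity. We also have $\bE\,\sv(Y_s)\succeq Ts/L$. Hence
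\[
\beta:=\frac{\bE\,\sv(Y_s)}s\asymp\frac TL,\qquad\sm:=\frac{\beta n^2}{2\alpha^2T}\asymp\frac{T^2}L\asymp\frac{n^2}{L^{1/3}},\qquad\kappa:=\frac\beta\alpha\asymp\frac\sm n.
\]
It will turn out that $\sm\sim m(n)$.

By Lemma~\ref{lem:inputs}(a), with probability $1-o(1)$ every subinterval of $[0,t]$ of length $tL^{-1/2}$ contains a cut time, for $T/L\le t\le T$. On this event $M[0,t]\le|Y_t|+4tL^{-1/2}$. Markov's inequality and Lemma~\ref{lem:sub} now give
\begin{equation}\label{eq:exp}
\bP\Big(\frac{M[0,t]}n>\frac{Ckt}T\Big)+\bP\Big(\frac{\sv(X[0,t])}\sm>\frac{Ckt}T\Big)\le2^{1-k}\qquad(T/L\le t\le T,\ k\ge1).
\end{equation}
In the same way, $\cp(X[0,T])\le\lambda T/L$ w.o.p. Call a set $A$ \textbf{light} if $|A|\le nL$ and $\sv(A)\le\lambda^{10}\sm$.

\begin{lemma}\label{lem:inter}
Uniformly over light sets $A$ and starting points of $X$, we have $\chi(A,X[0,\infty))\le\sm L^{-1/4}$ w.o.p.
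\end{lemma}

\begin{proof}
Let $t=TL^{-1/2}$. Then $\bE\chi(A,X[0,t])\le\bE\,\sv(X[0,t])\preceq\sm L^{-1/2}$. Let $X'$ denote the walk in the definition of $\chi$. By \eqref{eq:hit} and \eqref{eq:incr},
\begin{align*}
\bE\chi(A,X[t,\infty))&\le\sum_x\bE_x\Big[\min\Big\{1,\frac{C\cp(X'[0,T])}t\Big\};\,X'[0,T]\cap A\ne\emptyset\Big]\\
&\preceq\lambda L^{-1/2}\sv(A)+|A|\,T\,\bP(\cp(X[0,T])>\lambda T/L)\preceq\lambda^{11}L^{-1/2}\sm.
\end{align*}
Now apply Markov's inequality and Lemma~\ref{lem:sub} with $k=\lceil\lambda\rceil$.
\end{proof}

Divide $[0,T]$ into $J^2$ \textbf{blocks} of length $s$. For $[u,v]\subseteq[0,T]$, call $\LE(X[u,v])$ a \textbf{run} if consecutive retained times are at most $2g$ apart and the last one is within $2g$ of $v$. By Lemma~\ref{lem:inputs}(a), the event $\mathscr C$ that every subinterval of $[0,T]$ of length $g$ contains a cut time satisfies
\[
\bP(\mathscr C^c)\preceq J^3L^{-1}\log L=o(L^{-9/10}).
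\]
On $\mathscr C$ no loop in $[0,T]$ lasts longer than $g$, so every $\LE(X[u,v])$ with $[u,v]\subseteq[0,T]$ is a run.

\begin{lemma}\label{lem:runs}
The following hold w.o.p.
\begin{enumerate}
\item[(a)] Every block $[u,v]$ satisfies $M[u,v]\le\lambda n/J^2$, $\sv(X[u,v])\le\lambda\sm/J^2$ and $\chi(X[u,v],X[v,\infty))\le\sm L^{-1/4}$.
\item[(b)] Every run $\pi=\LE(X[u,v])$ satisfies $|\pi|=\alpha(v-u)\pm C\lambda n/J$ and $\sv(\pi)=\beta(v-u)\pm C\lambda\sm/J$.
\item[(c)] The interval $[0,T]$ contains at most $\lambda$ time-disjoint loops of duration at least $2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:exp} and Lemma~\ref{lem:inter}. For (c), restart the walk whenever it closes such a loop. Each further loop has conditional probability at most $\bP(\mathscr C^c)$.

For (b), let $(f,H)$ be either $(|\cdot|/n,\,M/n)$ or $(\sv/\sm,\,\sv(X[\cdot])/\sm)$. Let $f_j^+$ and $f_j^-$ be the maximum and minimum of $f(\LE(X[u,v]))$ over $u$ in the first $2g$ steps and $v$ in the last $2g$ steps of the $j$th block. These pairs are i.i.d., and by \eqref{eq:exp} they have exponential tails on the scale $J^{-2}$. On $\mathscr C$, all the paths in the definition of $f_1^\pm$ agree between a cut time in $[2g,3g]$ and one in $[s-3g,s-2g]$. Hence $f_1^+-f_1^-\le H[0,3g]+H[s-3g,s]$ on $\mathscr C$. By \eqref{eq:exp} and Cauchy--Schwarz,
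\[
\bE[f_1^+-f_1^-]\preceq J^{-3}+J^{-2}\bP(\mathscr C^c)^{1/2}\preceq J^{-3}.
\]
Since $f_1^-\le f(Y_s)\le f_1^+$, Bernstein's inequality shows that w.o.p.\ every sum of $f_j^+$ or of $f_j^-$ over $q\le J^2$ consecutive blocks equals $q\,\bE f(Y_s)\pm C\lambda/J$.

By \eqref{eq:sub}, the piece of a run retained during a block inside $[u,v]$ has $f$-value in $[f_j^-,f_j^+]$. The rest of the run consists of connecting edges and two pieces from partial blocks, which are controlled by (a). Lengths add. The values of $\sv$ add up to the interaction of each piece with the later ones, and by (a) the complete blocks contribute at most $J^2\sm L^{-1/4}$ to this error.
\end{proof}

For a finite or infinite simple path $\gamma$, let $\gamma^\circ$ consist of its first $\min\{n,|\gamma|\}$ steps. We call $\gamma$ \textbf{regular} if
\[
\sv(\pi)=\kappa|\pi|\pm\delta\sm\ \text{ for every subpath $\pi$ of $\gamma^\circ$},\qquad\chi(\gamma^\circ,\gamma\setminus\gamma^\circ)\le\delta\sm,\qquad\diam\gamma^\circ\le2\lambda^2\sqrt T.
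\]
Let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t\ge\sigma_i+T:|Y_t|\le n\}$. We call the intervals $[\sigma_i,\sigma_i+T)$ with $\sigma_i<\infty$ \textbf{attempts}, and write $R$ for their number. They cover all times at which $|Y_t|\le n$, so the number $N$ of such times is at most $RT$. Let $\sG$ be the intersection of $\mathscr C$ with the event of Lemma~\ref{lem:runs}. It depends only on the increments of $X$, and $\bP(\sG^c)\le L^{-9/10}$.

\begin{proposition}\label{prop:reg}
\begin{enumerate}
\item On $\sG$ we have $|Y_t|=\alpha t\pm\delta n$ for $t\le T$, and $|Y_t|>n$ for $t\ge T$.
\item $\bP(R>k)\le L^{-k/4}$ for every $k\ge1$.
\item W.o.p., $Y_t$ is regular for every $t\le\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\sG$ there are cut times $u\in[g,2g]$ and $v\in[T-g,T]$. The run $\LE(X[u,v])$ has length greater than $n$ and is contained in $Y_t$ for every $t\ge T$. Together with Lemma~\ref{lem:runs}(b), this proves item 1.

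The same argument shows that $\sigma_{i+1}=\infty$ whenever the walk shifted by $\sigma_i$ satisfies $\sG$ and avoids $Y_{\sigma_i}$ after its first $g$ steps. Since $|Y_{\sigma_i}|\le n$, the conditional probability that this fails is at most $L^{-9/10}+Cn/g\le L^{-1/4}$, by \eqref{eq:hit}. This proves item 2.

W.o.p.\ we have $R\le\lambda$, the event of Lemma~\ref{lem:runs} holds for the walk shifted by each $\sigma_i$, and each attempt has range of diameter at most $\lambda\sqrt T$. Assume all this. If $\ell_i$ is the $i$th retained time of $Y_t$ and $i\le n$, then $|Y_{\ell_i}|=i$ by \eqref{eq:sub}, so $\ell_i$ lies in an attempt. The diameter bound for $Y_t^\circ$ follows. By Lemma~\ref{lem:runs}(a), for every time $u$ the set visited during attempts up to time $u$ has interaction at most
\begin{equation}\label{eq:split}
\lambda J^2\sm L^{-1/4}+\lambda\sm/J^2\preceq\lambda\sm/J^2
\end{equation}
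with $X[u,\infty)$. This gives the bound on $\chi(Y_t^\circ,Y_t\setminus Y_t^\circ)$.

Finally, let $\pi$ be a subpath of $Y_t^\circ$. Delete each edge whose two retained times lie in different attempts or are more than $2g$ apart. By Lemma~\ref{lem:runs}(c), this splits $\pi$ into at most $2\lambda^2$ runs of the shifted walks. Lemma~\ref{lem:runs}(b) and \eqref{eq:split} give $\sv(\pi)=\kappa|\pi|\pm C\lambda^3\sm/J$, as required.
\end{proof}

By item 2, all moments of $N/T$ are bounded. H\"older's inequality therefore gives
\begin{equation}\label{eq:N}
\bE[N;\mathscr E]\preceq T\,\bP(\mathscr E)^{8/9}\ \text{ for every event $\mathscr E$},\qquad\text{and so}\qquad\lambda n\,\bE[N;\sG^c]\le\delta\sm.
\end{equation}

Let $r_*=\lambda^3\sqrt T$. We call the spine \textbf{good} if it is regular and the set $\eta\cap\Lambda(2r_*)$ has at most $nL/2$ points and has $\sv\le\lambda^9\sm$. The spine is good w.o.p. Indeed, by \eqref{eq:hit} a walk from any point avoids $\Lambda(2r_*)$ after time $Cr_*^2$ with probability at least $1/2$. So w.o.p.\ its visits to this box are covered by $C\lambda^7$ intervals of length $T$ that begin at stopping times, and by \eqref{eq:exp} w.o.p.\ each of these has range with $\sv\le\lambda\sm$.

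\subsection{Adding a branch}

A \textbf{configuration} $A$ consists of the spine and of simple paths $\gamma^1,\dots,\gamma^k$, each of which starts on the union of the spine and the earlier paths and is otherwise disjoint from it. We require that these paths stay within tree distance $n$ of the origin. Put $\gamma^0=\eta[0,n]$ and $A^\circ=\bigcup_{i=0}^k\gamma^i$.

An \textbf{extension} of $A$ is a path $\gamma$ with $|\gamma|\ge1$ that can be appended as $\gamma^{k+1}$, and we denote the result by $A+\gamma$. We write $\gamma\sim i$ if $\gamma^i$ is the first path that contains the initial vertex of $\gamma$. Let $y(\gamma)\ge z(\gamma)$ be the values of $1-d/n$ at the first and last vertices of $\gamma$, where $d$ is tree distance to the origin. Write $(y_i,z_i)$ for the pair belonging to $\gamma^i$, so that $(y_0,z_0)=(1,0)$. By \eqref{eq:rev}, the probability that the forest rooted at $A$ joins the last vertex of $\gamma$ to $A$ along $\gamma$ is
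\[
w_A(\gamma)=\sum_{t\ge1}\bP_{\gamma_0}(\tau_A^+>t,\ Y_t=\gamma).
\]
Let $K=\lfloor\sqrt\lambda\rfloor$. We call $A$ \textbf{admissible} if $k\le K$, the spine is good, and for each $i\ge1$ the path $\gamma^i$ is regular and has interaction at most $\delta\sm$ with $\eta\cup\gamma^1\cup\dots\cup\gamma^{i-1}$. For $\phi$ defined on $\{0\le z\le y\le1\}$, let $\|\phi\|$ be the sum of its supremum norm and its Lipschitz constant.

\begin{proposition}\label{prop:branch}
If $A$ is admissible and $0\le i\le k$, then
\begin{equation}\label{eq:branch}
\frac1\sm\sum_{\gamma\sim i}w_A(\gamma)\,\phi(y(\gamma),z(\gamma))=2\int_{z_i}^{y_i}\!\int_0^y\phi(y,z)\,dz\,dy\pm\lambda^{-10}\|\phi\|.
\end{equation}
If also $k<K$, the extensions for which $A+\gamma$ is not admissible have total weight at most $\sm$ times a negligible quantity.

For an arbitrary configuration we have $\sum_{\gamma\sim i}w_A(\gamma)\le\sv(\gamma^i)+\sm$, and the upper bound in \eqref{eq:branch} holds whenever $\gamma^i$ is regular and $\phi\ge0$.
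\end{proposition}

\begin{proof}
For a subpath $I$ of $\gamma^i$ and $\ell\le n$, let
\[
b_I(\ell)=\sum_{a\in I}\sum_{t\ge1}\bP_a(\tau_I^+>t,\ |Y_t|\le\ell).
\]
By Proposition~\ref{prop:reg} and \eqref{eq:N}, this lies between $\sv_{u_-}(I)-C\delta\sm$ and $\sv_{u_+}(I)+C\delta\sm$, where $u_\pm=\max\{0,(\ell\pm\delta n)/\alpha\}\le T$. In particular $b_I(n)\le\sv(I)+\sm$, which gives the bound on the total weight since $\tau_A^+\le\tau_I^+$.

If $\gamma^i$ is regular then $\cp(I)\le\sv(I)/T\preceq nL^{-2/3}$. So \eqref{eq:cap} gives $\sv_u(I)=(u/T)\sv(I)\pm\delta\sm$ for $u\le T$, and therefore
\begin{equation}\label{eq:b}
b_I(\ell)=\frac{\kappa|I|\ell}{\alpha T}\pm C\delta\sm=\sm\Big(\frac{2|I|\ell}{n^2}\pm C\delta\Big).
\end{equation}
Replacing $\tau_I^+$ by $\tau_A^+$ decreases each term in $b_I(n)$. By time reversal, the total decrease is at most $\chi(I,A\setminus I)+|I|\,\bE[N;\sG^c]$. Suppose that $A$ is admissible. The interaction of $I$ with either adjacent part of $\gamma^i$ is at most $3\delta\sm$, by regularity and the identity $\chi(I,I')=\sv(I)+\sv(I')-\sv(I\cup I')$. Its interaction with the rest of $A$ is at most $(K+1)\delta\sm$. So the decrease is $O(\lambda\delta\sm)$.

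It follows that the weights $w_A/\sm$ give every rectangle in the coordinates $(y,y-z)$ that lies inside the domain of integration twice its area, up to an error $O(\lambda^{-35})$. Summing over a grid of mesh $\lambda^{-11}$ proves \eqref{eq:branch}; the cells meeting the boundary have total mass $O(\lambda^{-11})$. The upper bound used only \eqref{eq:b}.

For the claim about admissibility, note that $A\cap\Lambda(2r_*)$ is light. So for a walk started in $A^\circ$, w.o.p.\ every $Y_t$ is regular and $\chi(A\cap\Lambda(2r_*),X[0,\infty))\le\sm L^{-1/4}$. On this event every extension $\gamma=Y_t$ lies in $\Lambda(r_*)$, by the diameter bounds. Then $\chi(\gamma,\Lambda(2r_*)^c)/\sm$ is negligible by \eqref{eq:incr} and \eqref{eq:hit}, and $A+\gamma$ is admissible. Summing \eqref{eq:N} over the $O(Kn)$ starting points finishes the proof.
\end{proof}

The continuum version of this branching rule is solved by
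\begin{equation}\label{eq:U}
U_\theta(y,z)=2\log\frac{\cosh(\sqrt\theta\,y)}{\cosh(\sqrt\theta\,z)},\qquad\partial_\theta U_\theta(y',z')=2\int_{z'}^{y'}\!\int_0^ye^{-U_\theta(y,z)}\,dz\,dy.
\end{equation}
The identity holds for $\theta>-\pi^2/4$. To check it, differentiate in $y'$ and integrate $\cosh^2$.

\subsection{The upper tail}

Let $V=|\fB(n)|/\sm$, and let $\E_A$ denote expectation when $A$ is completed by the forest rooted at $A$. Summing over the position of one vertex of the ball gives
\begin{equation}\label{eq:rec}
\E_AV^{j+1}=\frac{|A^\circ|}\sm\,\E_AV^j+\frac1\sm\sum_\gamma w_A(\gamma)\,\E_{A+\gamma}V^j.
\end{equation}
The extensions from any one path have total weight at most $(n+1)\bE N\preceq L^{2/3}\sm$. Thus every configuration satisfies the crude bound
\begin{equation}\label{eq:crude}
\E_AV^j\le\big(CL^{2/3}(k+j)\big)^j.
\end{equation}

\begin{proposition}\label{prop:mom}
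If $\eta$ is good and $j\le K$, then $\E[V^j\mid\eta]=(1\pm\lambda^{-7})\,\E W^j$.
\end{proposition}

\begin{proof}
Define $f_j(A)$ by
\[
\sum_jf_j(A)\frac{\theta^j}{j!}=\exp\Big(-\sum_{i=0}^kU_{-\theta}(y_i,z_i)\Big).
\]
Let $\phi(y,z)$ be the same coefficient when the pair $(y,z)$ is added to the list. By \eqref{eq:U}, $f_{j+1}(A)=2\sum_i\int_{z_i}^{y_i}\int_0^y\phi$.

Since $\tan$ has nonnegative Taylor coefficients, $-U_{-\theta}(y,z)=\sum_{p\ge1}c_p\theta^p(y^{2p}-z^{2p})$ with $c_p>0$. So $f_j(A)\ge\E W^j\ge1$. Moreover, $\phi$ is a positive combination of products $P_{p_1}\cdots P_{p_q}$ with $p_1+\dots+p_q=j$, where
\[
P_p=y^{2p}-z^{2p}+\sum_i(y_i^{2p}-z_i^{2p})\ge1.
\]
Hence $\log\phi$ is $2j$-Lipschitz in each variable, and $\phi$ is maximal at $(1,0)$. Integrating over a square of side $1/(2j+2)$ at this corner gives $\phi(1,0)\preceq(j+1)^2f_{j+1}(A)$. Therefore $\|\phi\|\preceq(j+1)^3f_{j+1}(A)$.

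We now show by induction on $j$ that $\E_AV^j=(1\pm C\lambda^{-8})^jf_j(A)$ for admissible $A$ with $k+j\le K$. In \eqref{eq:rec}, the first term has relative size $O(n^{-1/2})$, since $f_j(A)\le\phi(1,0)$. The inadmissible extensions contribute a negligible amount, by Proposition~\ref{prop:branch} and \eqref{eq:crude}. To the others we apply the induction hypothesis and \eqref{eq:branch}, which adds a relative error $O(K^4\lambda^{-10})=O(\lambda^{-8})$. Taking $k=0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:expmom}
For each $0<\theta_*<\pi^2/4$, the expectation $\E e^{\theta_*V}$ stays bounded as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $\Sigma=\sm^{-1}\sum_{i<R}\sv(X[\sigma_i,\sigma_i+T])$, so that $\sv(Y_t^\circ)\le\sm\Sigma$ for every $t\le\infty$. Summing over blocks and using \eqref{eq:exp}, we have $\bE\exp(u\,\sv(X[0,T])/\sm)\le e^{Cu}$ for $0\le u\le cJ^2$. By Cauchy--Schwarz and the strong Markov property,
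\[
\bE e^{u\Sigma}\le\sum_{k\ge1}L^{-(k-1)/8}e^{Cuk},
\]
which is bounded as $n\to\infty$ for each fixed $u$.

Choose $\eps,\eps'>0$ with $(1+\eps)\theta_*<\pi^2/4$ and $e^{\eps'\theta_*}\le1+\eps$. For a large constant $D$ and $0\le\theta\le\theta_*$, put
\[
F_\gamma(\theta)=\begin{cases}\eps'\theta-U_{-(1+\eps)\theta}(y(\gamma),z(\gamma))&\text{if $\gamma$ is regular},\\ D\theta\,(1+\sv(\gamma)/\sm)&\text{otherwise.}\end{cases}
\]
We claim that for large $n$, every configuration and every $i$,
\begin{equation}\label{eq:super}
\frac{n+1}\sm+\frac1\sm\sum_{\gamma\sim i}w_A(\gamma)e^{F_\gamma(\theta)}\le F_{\gamma^i}'(\theta).
\end{equation}
The irregular $\gamma$ contribute at most $(n+1)\sm^{-1}\bE[Ne^{D\theta_*(1+\Sigma)};\text{ some $Y_t$ is irregular}]$, which is negligible by H\"older's inequality. If $\gamma^i$ is regular, the regular $\gamma$ contribute at most $F'_{\gamma^i}(\theta)-\eps'+o(1)$, by Proposition~\ref{prop:branch} and \eqref{eq:U}. If not, they contribute at most $C(1+\sv(\gamma^i)/\sm)$, with $C$ independent of $D$. This proves \eqref{eq:super}.

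By induction on $q$, every configuration satisfies $\sum_{j\le q}\theta^j\E_AV^j/j!\le\exp\sum_iF_{\gamma^i}(\theta)$. Indeed, both sides equal $1$ at $\theta=0$, and \eqref{eq:rec} and \eqref{eq:super} compare their derivatives. Thus $\E e^{\theta_*V}\le\E\exp F_{\gamma^0}(\theta_*)\le C+\bE e^{D\theta_*(1+\Sigma)}$.
\end{proof}

\subsection{The lower tail}

Let $\Theta=\lambda^{c_1}$, where $0<c_1\le1/4$ is a constant to be chosen. Let $A$ be admissible, and assign a \textbf{tilt} $\theta_i\in[0,\Theta]$ to each $\gamma^i$. For $S\subseteq\Z^4$, define
\[
Z(S)=\frac1\sm\sum_{i=0}^k\theta_i\,\big|\{x\notin A\cup S:\LE(\omega_x^{A\cup S})^\leftarrow\text{ is an extension $\gamma\sim i$ of $A$}\}\big|,\qquad\Psi(S)=\E e^{-Z(S)},
\]
where the expectation is over the stacks. A stack walk that first meets $A\cup S$ in $A$ is unchanged when $S$ is made smaller, so $Z(S)$ is decreasing in $S$. By Jensen's inequality and \eqref{eq:branch}, $\Psi(\emptyset)\ge e^{-C\Theta K}$. Dividing by $\Psi(\emptyset)$ therefore preserves negligibility.

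\begin{lemma}[Small influence]\label{lem:infl}
If $\chi(A^\circ,S)\le\delta\sm$, then $\Psi(\emptyset)\le\Psi(S)\le(1+\lambda^{-20})\Psi(\emptyset)$.
\end{lemma}

\begin{proof}
The first inequality follows from monotonicity. Let $\Omega$ be the set of finite walks that start outside $A$, end at their first visit to $A$, do so in $A^\circ$, and have loop-erasure of length at most $n$. Give $\omega\in\Omega$ its simple random walk weight $\mu(\omega)=8^{-|\omega|}$.

If $x$ is counted in $Z(\emptyset)$ but not in $Z(S)$, then $\omega_x^A$ belongs to $\Omega$ and meets $S$. The event $\{\omega_x^A=\omega\}$ depends only on the stacks on $\omega$. The variable $Z(S\cup\omega)$ depends only on the other stacks, and it is at most $Z(S)$. Consequently, for every $S$,
\begin{equation}\label{eq:infl}
\Psi(S)-\Psi(\emptyset)\le\E\big[e^{-Z(S)}(Z(\emptyset)-Z(S))\big]\le\frac\Theta\sm\sum_{\omega\in\Omega:\ \omega\cap S\ne\emptyset}\mu(\omega)\Psi(S\cup\omega).
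\end{equation}
Among the walks in this sum, those with $|\omega|\le T$ have total weight at most $\chi(A^\circ,S)$. Those with $|\omega|>T$ have total weight at most $|A^\circ|\,\bE[N;\sG^c]\le\delta\sm$, by \eqref{eq:rev} and \eqref{eq:N}. Since $A^\circ$ is light, Lemma~\ref{lem:inter}, \eqref{eq:rev} and \eqref{eq:N} show that the walks in $\Omega$ with $\chi(A^\circ,\omega)>\delta\sm$ have total weight at most $\sm$ times a negligible quantity.

Let $\psi_j=\sup\{\Psi(S):\chi(A^\circ,S)\le j\delta\sm\}\le1$. By subadditivity of $\chi$, \eqref{eq:infl} gives
\[
\psi_j\le\Psi(\emptyset)+2\Theta\lambda\delta\,\psi_{j+1}+O(e^{-c\lambda})\qquad(1\le j\le\lambda).
\]
Iterating yields $\psi_1\le(1-2\Theta\lambda\delta)^{-1}\Psi(\emptyset)+O(e^{-c\lambda})$, which implies the claim.
\end{proof}

\begin{proposition}\label{prop:lap}
If $c_1$ is small enough, then for every good $\eta$ and $0\le\theta\le\Theta$,
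\[
\log\E[e^{-\theta V}\mid\eta]=-2\log\cosh\sqrt\theta\pm C\lambda^{-1/4}.
\]
\end{proposition}

\begin{proof}
Write $\Phi_A(\theta)$ for $\Psi(\emptyset)$ as a function of the last tilt $\theta_k=\theta$, with the other tilts held fixed. Put $\rho_A(\theta)=\log\Phi_A(0)-\log\Phi_A(\theta)\ge0$. All our estimates are uniform in the other tilts.

Suppose that $k<K$. Differentiating, and conditioning on the path from the vertex being counted, gives
\[
-\Phi_A'(\theta)=\frac1\sm\sum_{\gamma\sim k}w_A(\gamma)e^{-\theta|\gamma|/\sm}\,\Phi_{A+\gamma}(\theta),
\]
where $\gamma^k$ has tilt $\theta$ in $A+\gamma$. We have $\Phi_{A+\gamma}(0)=\Psi(\gamma)$. Lemma~\ref{lem:infl} and Proposition~\ref{prop:branch} therefore give
\begin{equation}\label{eq:ode}
\rho_A'(\theta)=\frac1\sm\sum_{\substack{\gamma\sim k\\A+\gamma\text{ admissible}}}w_A(\gamma)e^{-\rho_{A+\gamma}(\theta)}\pm C\lambda^{-20}.
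\end{equation}
In particular $0\le\rho_A'\le C$. Also $0\le\partial_\theta U_\theta\le2$, by \eqref{eq:U}.

We compare \eqref{eq:ode} with \eqref{eq:U} in steps of size $\Delta=2\Theta/K$. Define $\eps_0=0$ and
\[
\eps_{j+1}=C_1\Delta\sum_{i\le j}\Big(\frac{\eps_i}{1+i\Delta}+\Delta\Big),
\]
where $C_1$ is a large constant that does not depend on $c_1$. The discrete Gronwall inequality gives $\eps_j\preceq\Theta\Delta(1+\Theta)^{C_1}$ for $j\le K/2$. We choose $c_1$ so that these bounds and $\Delta$ are at most $\lambda^{-1/4}$. We claim that for $j\le K/2$ and admissible $A$ with $k+j<K$,
\begin{equation}\label{eq:ind}
|\rho_A(j\Delta)-U_{j\Delta}(y_k,z_k)|\le\eps_j(y_k-z_k)+\Delta.
\end{equation}

This is trivial for $j=0$. Suppose it holds up to $j$, and let $k+j+1<K$. Take $i\le j$ and $\theta\in[i\Delta,(i+1)\Delta]$. For an admissible extension with coordinates $(y,z)$, the hypothesis and the Lipschitz bounds in $\theta$ give $|\rho_{A+\gamma}(\theta)-U_\theta(y,z)|\le\eps_i(y-z)+C\Delta$. Hence
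\[
\big|e^{-\rho_{A+\gamma}(\theta)}-e^{-U_\theta(y,z)}\big|\preceq e^{-U_\theta(y,z)}\big(\eps_i(y-z)+\Delta\big).
\]
The functions $e^{-U_\theta}$ and $(y-z)e^{-U_\theta}$ have norm $O(\lambda)$. Since $e^{-U_\theta(y,z)}\le4e^{-2\sqrt\theta(y-z)}$, we also have $\int_0^y(y-z)e^{-U_\theta(y,z)}\,dz\preceq1/(1+\theta)$. Applying \eqref{eq:branch} in \eqref{eq:ode} and using \eqref{eq:U}, we obtain
\[
|\rho_A'(\theta)-\partial_\theta U_\theta(y_k,z_k)|\preceq(y_k-z_k)\Big(\frac{\eps_i}{1+i\Delta}+\Delta\Big)+\lambda^{-9}.
\]
Integrating over $[0,(j+1)\Delta]$ proves \eqref{eq:ind} for $j+1$, because $\Theta\lambda^{-9}=o(\Delta)$.

Finally, for $k=0$ we have $\E[e^{-\theta V}\mid\eta]=\exp(-\rho_A(\theta)-\theta(n+1)/\sm)$. The proposition follows from \eqref{eq:ind} and the Lipschitz bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails} and of the volume asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
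The spine is good w.o.p., so by \eqref{eq:crude} Propositions \ref{prop:mom} and \ref{prop:lap} also hold without conditioning, with the errors multiplied by a constant. In particular $m(n)=(1\pm C\lambda^{-7})\sm$. Item 1 follows. Item 3 follows from Proposition~\ref{prop:expmom}, since each $W_n$ is bounded.

For item 2 it suffices to show that, uniformly over good $\eta$, if $x\to\infty$ with $x\le\Theta^{1/3}$ then
\begin{equation}\label{eq:quenched}
\log\P(V\ge x\mid\eta)\sim-\pi^2x/4\qquad\text{and}\qquad\log\P(V\le1/x\mid\eta)\sim-x.
\end{equation}
We omit the conditioning from the notation and fix a small $\eps>0$.

The singularity of $\cos^{-2}\sqrt\theta$ closest to $0$ is a double pole at $\pi^2/4$. So Proposition~\ref{prop:mom} gives $\E V^j\sim Cj\cdot j!\,(4/\pi^2)^j$ as $j\to\infty$ with $j\le K$. Markov's inequality with $j=\lfloor\pi^2x/4\rfloor$ gives the upper bound on $\P(V\ge x)$. Under the law biased by $V^j$, the variable $V$ has mean $\sim4j/\pi^2$ and variance $o(j^2)$. For $j=\lceil(1+\eps)\pi^2x/4\rceil$ it therefore lies in $[x,(1+2\eps)x]$ with probability at least $1/2$, and
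\[
\P(V\ge x)\ge\tfrac12((1+2\eps)x)^{-j}\,\E V^j\ge\exp\big(-(1+C\eps)\pi^2x/4\big).
\]

By Proposition~\ref{prop:lap}, $\log\E e^{-\theta V}=-2\sqrt\theta\pm O(1)$. Markov's inequality with $\theta=x^2$ gives $\P(V\le1/x)\preceq e^{-x}$. Now bias the law by $e^{-\theta V}$ with $\theta=(1+\eps)^2x^2$. The biased expectation of $e^{-u\theta V}$ is $\exp(-2\sqrt\theta(\sqrt{1+u}-1)\pm O(1))$ for $|u|\le1/2$. Chernoff's bound shows that $\sqrt\theta\,V\to1$ in biased probability, so
\[
\P(V\le1/x)\ge\tfrac12e^{(1-\eps)\sqrt\theta}\,\E e^{-\theta V}\ge e^{-(1+C\eps)x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:LIL}]
Apply \eqref{eq:branch} to Lipschitz approximations of the indicator of $\{z\ge1-a\}$. This gives $m(an)/m(n)\to a^2$ for $0<a\le1$. Theorem~\ref{thm:tails} and the Borel--Cantelli lemma along $n=\lfloor(1+\eps)^j\rfloor$, together with the monotonicity of $|\fB(n)|$, now show that the limit superior is at most $4/\pi^2$ and the limit inferior is at least $1$.

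For the reverse inequalities, fix a small $\eps>0$. Let $n=n_j=\lceil\exp(j^{1+\eps})\rceil$ and $r_j=n^{1/2}L^{100}$, so that $r_{j-1}^2\le nL^{-100}$ for large $j$. Almost surely $\eta$ is good at scale $n_j$ for all large $j$, and we condition on $\eta$. Write $V_j$ for $V$ at scale $n_j$. Let $V_j'\le V_j$ be obtained by counting only those $x\in\fB(n)\setminus\eta$ for which $\omega_x^\eta$ stays in $\Lambda(r_j)\setminus\Lambda(r_{j-1})$. The variables $V_j'$ depend on disjoint sets of stacks, so they are conditionally independent.

Apart from the $n+1$ spine vertices, the omitted vertices are of three kinds.
\begin{itemize}
\item \emph{The walk takes more than $nL^{50}$ steps.} If $R\le\lambda$ and $|Y_t|\le n$ for some $t>nL^{50}$, then for some $i$ the walk returns to the first $n+1$ vertices of $Y_{\sigma_i+T}$ after a delay of at least $nL^{49}$. By \eqref{eq:hit} this has probability $O(\lambda L^{-49})$. By \eqref{eq:rev} and \eqref{eq:N}, the expected number of vertices of this kind is at most $\sm L^{-20}$.
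\item \emph{The walk is shorter and meets $\Lambda(r_{j-1})$.} The expected number is at most $\sv_{nL^{50}}(\Lambda(r_{j-1}))\preceq r_{j-1}^2nL^{50}\le n^2L^{-50}$. Here we used that a walk hitting a box of radius $r$ spends expected time $\succeq r^2$ in the doubled box during its next $r^2$ steps.
\item \emph{The walk is shorter and leaves $\Lambda(r_j)$.} Since $\eta[0,n]\subseteq\Lambda(r_j/2)$, the expected number is $o(1)$ by \eqref{eq:incr} and \eqref{eq:hit}.
\end{itemize}
Thus $\P(V_j-V_j'>1/L\mid\eta)\le L^{-10}$, and almost surely $V_j\le V_j'+1/L$ for all large $j$. By \eqref{eq:quenched}, each of the events
\[
\big\{V_j'\ge(1-2\eps)\tfrac4{\pi^2}\log L-1\big\}\qquad\text{and}\qquad\big\{V_j'\le((1-2\eps)\log L)^{-1}\big\}
\]
has conditional probability at least $j^{-(1+\eps)(1-2\eps)-o(1)}$. This is not summable, so both events occur infinitely often. Letting $\eps\downarrow0$ completes the proof.
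\end{proof}

\subsection{Uniform lower bounds and containment of balls}

To control all the vertices of a ball at once, we need a crude lower bound that fails only with polynomially small probability. The need for such a bound is familiar from \cite{ANS}.

\begin{lemma}\label{lem:crude}
Fix $p\ge1$. With probability $1-O(n^{-p})$, at least $n^2L^{-14}$ vertices have futures that first meet $\eta$ within $n$ steps and do so in $\eta[0,n]$.
\end{lemma}

\begin{proof}
Let $\eta=Y_\infty$, $t_*=n^{p+2}$ and $u=nL^{-10}$, and let $G$ be the Green function of $X$. Each of the following three statements holds with probability $1-O(n^{-p})$.

First, $X$ avoids $\Lambda(n)$ after time $t_*$, by \eqref{eq:hit}. In that case the $n$th retained time satisfies $\ell_n\le t_*$.

Second, $\sum_{t\le t_*}G(x,X_t)\le L^3$ for every $x$. For each $x$ this sum has mean $O(L)$, wherever the walk starts. We apply Lemma~\ref{lem:sub}, a union bound over $x\in\Lambda(t_*)$, and the maximum principle for the other $x$. Summing the identity $\sum_{a\in I}G(x,a)\bP_a(\tau_I^+=\infty)=1$ over $x\in I=\eta[0,n]$ then gives $\cp(I)\ge nL^{-3}$.

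Third, $\chi_u(X[0,t],X[t,\infty))\le u^2L^6$ for every $t\le t_*$. Indeed, if $\sup_x\sum_{a\in B}G(x,a)\le L^3$, then
\[
\bE_x\chi_u(B,X[0,\infty))\le2(u+1)\sum_{a\in B}\sum_{t\le u}\sum_b\bP_a(X_t=b)G(b,x)\le2(u+1)^2L^3,
\]
and we apply Lemma~\ref{lem:sub} and a union bound over $t$.

On these events $\sv_u(I)-\chi_u(I,\eta\setminus I)\ge unL^{-3}-u^2L^6$. Given such an $\eta$, count the vertices $x$ for which $\omega_x^\eta$ ends in $I$, has at most $u$ steps, and has diameter at most $L\sqrt u$. By \eqref{eq:incr} and \eqref{eq:hit}, the count has mean at least $unL^{-3}/2$.

Partition $\Z^4$ into boxes of side $L\sqrt u$. Each box contributes $O(L^4u^2)$ to the count, and the boxes fall into a bounded number of classes within which the contributions are independent. Apply Chernoff's bound to the class with the largest mean. The count is at least $cunL^{-3}\ge n^2L^{-14}$, except with probability $\exp(-cn/(uL^7))=\exp(-cL^3)$.
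\end{proof}

\begin{proposition}\label{prop:unif}
There exists $c>0$ such that, almost surely, $\min_{x\in\fB(n)}|\fB(x,n/4)|\ge c\,m(n)/\log\log n$ for all large $n$.
\end{proposition}

\begin{proof}
Call $x$ \emph{thin} if $|\fB(x,n/8)|\le c\,m(n)/\log L$. By Theorem~\ref{thm:tails}, the origin is thin with probability at most $L^{-40}$ when $c$ is small. By translation invariance and Cauchy--Schwarz, the expected number of thin vertices in $\fB(3n)$ is
\[
\E[|\fB(3n)|;\,0\text{ is thin}]\preceq n^2L^{-20}.
\]
If some $x\in\fB(2n)$ has $|\fB(x,n/4)|\le c\,m(n)/\log L$, then every vertex of $\fB(x,n/8)$ is thin. By Lemma~\ref{lem:crude} and a union bound over $\Lambda(2n)$, this ball has $\succeq n^2L^{-14}$ vertices except with probability $O(1/n)$. So such an $x$ exists with probability $O(L^{-6})$. Apply Borel--Cantelli along powers of $2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ext}]
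The path $\eta[0,n]$ is covered by the ranges of the attempts. By Proposition~\ref{prop:reg} and \eqref{eq:hit}, it has diameter at most $r:=C\sqrt{T\log L}$ with probability at least $1-L^{-100}$, if $C$ is large. Apply the same argument at scale $n'=nL^{-10}$, allowing $L^2$ attempts each of diameter $L\sqrt{n'L^{1/3}}$. This shows that $\diam\eta[0,n']\le\sqrt n$ with probability $1-O(n^{-5})$. So with probability $1-O(1/n)$, this last bound and the conclusion of Lemma~\ref{lem:crude} at scale $n'$ hold for the future of every $x\in\Lambda(n)$.

Suppose this is so, and that the first $n/2$ steps of the future of some $x\in\fB(n/2)$ have diameter greater than $r+\sqrt n$. Then steps $n'$ to $n/2$ of that future have diameter greater than $r$. These steps lie among the first $n$ steps of the futures of at least $n^2L^{-35}$ vertices of $\fB(n)$. By translation invariance, the expected number of vertices of $\fB(n)$ whose first $n$ future steps have diameter greater than $r$ is
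\[
\E[|\fB(n)|;\,\diam\eta[0,n]>r]\preceq n^2L^{-50}.
\]
So no such $x$ exists, with probability $1-O(L^{-15})$. The path from $0$ to any $x\in\fB(n/2)$ lies in the first $n/2$ steps of the two futures, so in that case $\fB(n/2)\subseteq\Lambda(4r)$. Borel--Cantelli along powers of $2$ gives the upper bound.

For the lower bound, \eqref{eq:exp} and Bernstein's inequality over blocks give $M[0,T]\preceq n$ w.o.p. Hence almost surely $M[0,t]\preceq t(\log t)^{-1/3}$ for all large $t$. By the law of the iterated logarithm, $\|X_t\|_\infty\ge c\sqrt{t\log\log t}$ infinitely often. From any such time, the walk avoids $\Lambda(c'\sqrt{t\log\log t})$ forever with conditional probability at least $1/2$, for a small $c'>0$. By Fatou's lemma and the Hewitt--Savage law, almost surely $X[t,\infty)$ avoids this box for infinitely many $t$. For each such $t$, the first vertex of $\eta=Y_\infty$ retained after time $t$ lies outside the box and has index at most $M[0,t]+1$.
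\end{proof}

\section{Random walk}

We now deduce Theorem~\ref{thm:walk}, following the method of Kumagai and Misumi \cite{KM}. Throughout this section $\ell(r)=\log\log r$.

\subsection{Effective resistance}

Let $Q$ be the number of vertices at distance $\lceil r/2\rceil$ from $0$ that lie on a geodesic from $0$ to distance $r$. Then $\sR(r)\ge r/(2Q)$ by \cite[Lemma 8.3]{Hut}. Choose one vertex at distance $r$ beyond each of these $Q$ vertices. The balls of radius $r/4$ around the chosen vertices are disjoint and lie in $\fB(2r)$. By Proposition~\ref{prop:unif}, almost surely for all large $r$,
\begin{equation}\label{eq:res}
\sR(r)\succeq\frac{r\,m(r)}{|\fB(2r)|\,\ell(r)}.
\end{equation}
Together with \eqref{eq:LIL}, this gives $\sR(r)\succeq r\,\ell(r)^{-2}$.

\subsection{Proof of Theorem~\ref{thm:walk}}

We use two deterministic estimates from the proofs of \cite[Propositions 3.1 and 3.2]{KM}. For all $n,r\ge1$,
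\begin{equation}\label{eq:up}
p_{2n}^\fT(0,0)\preceq\frac1{|\fB(r)|}+\frac rn.
\end{equation}
If $0<\varrho\le\sR(r)$ and $n\le\varrho|\fB(\varrho/2)|/4$, then
\begin{equation}\label{eq:low}
p_{2n}^\fT(0,0)\succeq\frac{\varrho^2|\fB(\varrho/2)|^2}{r^2|\fB(r)|^3}.
\end{equation}
We recall the proof of \eqref{eq:low}. Let $\tau$ be the time at which the walk on $\fT$ reaches distance $r$. The Green function of the walk killed at $\tau$, divided by the degree, equals $\sR(r)$ at $0$ and is $1$-Lipschitz. So $\tau$ has mean at least $\varrho|\fB(\varrho/2)|/2$ from $0$. It has mean $O(r|\fB(r)|)$ from any point of $\fB(r)$, by the commute time identity. The Markov property at time $n$ shows that $\tau>n$ with probability $\succeq\varrho|\fB(\varrho/2)|/(r|\fB(r)|)$. Finally, by Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Big(\sum_{x\in\fB(r)}p_n^\fT(0,x)\Big)^2\preceq|\fB(r)|\,p_{2n}^\fT(0,0).
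\end{equation}

\medskip\noindent\textbf{Quenched upper bound.} Choose $r$ with $r\,m(r)/\ell(r)\asymp n$. Then \eqref{eq:up} and \eqref{eq:LIL} give $p_{2n}^\fT(0,0)\preceq r/n\asymp h(n)\ell(n)^{1/3}$ for all large $n$.

\medskip\noindent\textbf{Large values.} By \eqref{eq:LIL}, there are infinitely many $r$ with $|\fB(2r)|\preceq m(r)/\ell(r)$. For these $r$, \eqref{eq:res} allows us to take $\varrho\asymp r$, and $|\fB(\varrho/2)|\succeq m(r)/\ell(r)$ by \eqref{eq:LIL}. So \eqref{eq:low} applies at a time $n\asymp r\,m(r)/\ell(r)$, and gives $p_{2n}^\fT(0,0)\succeq\ell(r)/m(r)\asymp h(n)\ell(n)^{1/3}$.

\medskip\noindent\textbf{Quenched lower bound.} For every large $r$ we may take $\varrho\asymp r\,\ell(r)^{-2}$, and then $|\fB(\varrho/2)|\succeq m(r)\ell(r)^{-5}$. Given $n$, choose $r$ so that $r\,m(r)\ell(r)^{-7}$ is a large constant multiple of $n$. Then \eqref{eq:low} gives
\[
p_{2n}^\fT(0,0)\succeq\ell(r)^{-17}/m(r)\asymp h(n)\ell(n)^{-17-14/3}.
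\]

\medskip\noindent\textbf{Annealed bounds.} Let $r=Cn^{1/3}(\log n)^{1/9}$. By Theorem~\ref{thm:tails}, $\P(W_r\le1/x)\preceq e^{-x}$ for $x\le(\log r)^{c/2}$. By Lemma~\ref{lem:crude}, $\P(W_r\le(\log r)^{-15})\preceq r^{-10}$. Since $W_r\ge1/m(r)$, it follows that $\E[1/W_r]\preceq1$, and \eqref{eq:up} gives $\E p_{2n}^\fT(0,0)\preceq h(n)$.

For the lower bound, \cite[Theorem 1.4]{HH} states that the maximal intrinsic displacement of the walk up to time $n$ has annealed second moment $O(n^{2/3}(\log n)^{2/9})$. So if $C$ is large, the walk is in $\fB(r)$ at time $n$ with annealed probability at least $1/2$. Taking square roots and expectations in \eqref{eq:CS} and applying Cauchy--Schwarz gives $\E p_{2n}^\fT(0,0)\succeq1/m(r)\asymp h(n)$. \qed

\end{document}
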